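\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ko}{\Bbbk}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ts}{\bar{t}}
\newcommand{\betar}{\tilde{\beta}}
\newcommand{\es}{\varnothing}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Composition of overlapping complexes]{Composition of overlapping
simplicial complexes, Betti numbers and Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Ayzenberg computed the multigraded Betti numbers of a composed
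simplicial complex $K(K_1,\ldots,K_m)$ when the $K_i$ have disjoint
vertex sets. We extend this formula to complexes with arbitrary common
vertices and find exactly when finitely many Betti tables determine the
answer. (1) If the Venn diagram of the substituted complexes is
prescribed by a poset $P$, the least number of tables needed is half the
number of integer solutions of $\sum_{p\leqslant q}x_px_q=1$. It is
finite exactly for the Dynkin types $A$, $D$, $E$. Ayzenberg's theorem is
the case $A_1$, and polyhedral joins belong to the case $A_2$. (2) If only
the overlaps of vertex sets are prescribed, finitely many tables suffice
iff no vertex is shared by three complexes and no connected cluster
contains four complexes. (3) Over the integers, $A_1$ is the only type
for which finitely many tables suffice.
\end{abstract}

\maketitle

\section{Introduction}

The multigraded Betti numbers of a simplicial complex $K$ describe both
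the minimal resolution of its Stanley--Reisner algebra and the cohomology
of its moment-angle complex. They are hard to compute, so operations under
which they change predictably are useful in algebra as well as in toric
topology.

One such operation is the composition $K(K_1,\ldots,K_m)$ of
A.\,Ayzenberg \cite{Ay}. If $\beta_K$ is the generating function of the
multigraded Betti numbers and $\betar_K=\beta_K-1$, then by
\cite[Section 7]{Ay}
\begin{equation}\label{eqAyz}
\beta_{K(K_1,\ldots,K_m)}(s,\ts)=
\beta_K\bigl(s,s^{-1}\betar_{K_1}(s,\ts_1),\ldots,
s^{-1}\betar_{K_m}(s,\ts_m)\bigr).
\end{equation}
The only hypothesis is that the vertex sets of the $K_i$ are disjoint.

Several extensions are known. E.\,Vidaurre \cite{Vid} generalized
\eqref{eqAyz} from moment-angle complexes to other polyhedral products.
Q.\,Zheng \cite[Theorem 3.11]{Zh1}, \cite{Zh2} treated all polyhedral
joins over a field; there a pair $A_i\subseteq X_i$ is substituted for
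each vertex. The Cartan formula of A.\,Bahri, M.\,Bendersky,
F.\,R.\,Cohen and S.\,Gitler \cite{BBCG} is a parallel result for pairs
of spaces. J.\,Herzog, R.\,Moghimipor and S.\,Yassemi \cite{HMY}
substituted chains of ideals with linear resolutions into a monomial
ideal. In all these constructions the objects which share a set of
variables are nested.

Here we allow the substituted complexes to overlap arbitrarily. Their own
Betti numbers are then not enough, and one also needs those of auxiliary
complexes, such as unions, intersections and mapping cones. We call the
rules producing these complexes \emph{tests}. We prove a composition
formula without the disjointness hypothesis and determine how many tests
it requires. The contents are as follows.

\begin{enumerate}
\item In Section \ref{secComp} we define the composition of families of
complexes, the tests, and the poset $P$ which records the Venn diagram of
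a family.

\item Section \ref{secLab} relates chain complexes labelled by $P$ to the
quadratic form $\chi_P(x)=\sum_{p\leqslant q}x_px_q$. This part adapts
known arguments from the representation theory of algebras.

\item The general formula is Theorem \ref{thmFormula}. For two arbitrary
complexes on a common vertex set we write it out with six tests.

\item In Section \ref{secReal} we construct families of simplicial
complexes with prescribed invariants.

\item Our main result is Theorem \ref{thmMain}: \emph{the least number of
tests whose Betti tables determine those of all compositions is half the
number of integer solutions of $\chi_P(x)=1$.} This is the number of
positive roots of an $ADE$ root system if $\chi_P$ is positive definite,
and is infinite otherwise. The lower bound applies to every kind of
dependence on the tables, linear or not.

\item In Section \ref{secOver} we prescribe only which vertex sets may
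meet. \emph{For a connected cluster of complexes finitely many tests
suffice iff it has at most three members and no vertex is shared by three
of them} (Theorem \ref{thmOver}).

\item Section \ref{secInt} shows that field coefficients are necessary as
soon as $P$ has more than one element.
\end{enumerate}

We use the following conventions. Simplicial complexes are finite, contain
$\es$, and may have ghost vertices. The full simplex on $A$ is $\Delta_A$,
and $K_A$ is the full subcomplex of $K$ on $A$. Betti numbers depend only
on the characteristic of the ground field $\ko$, so we take $\ko$ to be a
prime field. The augmented chain complex $C(K)$ over $\ko$ is graded so
that a simplex $\sigma$ has degree $|\sigma|$. For a chain complex $C$ put
$C[1]_d=C_{d-1}$ and $h(C)=\sum_d\dim H_d(C)\,s^{-d}$. For $K$ on the set
$V$, Hochster's formula \cite{Hoch} reads
\begin{equation}\label{eqHoch}
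\beta_K(s,\ts):=\sum_{i,A}\beta^{-i,2A}(K)\,s^i\ts^{A}
=\sum_{A\subseteq V}s^{|A|}\,\ts^{A}\,h(C(K_A)),
\end{equation}
where $\ts^A=\prod_{v\in A}t_v$. Setting all $t_v=t$ gives the
\emph{Betti table} $\beta_K(s,t)$.

\section{Composition of families of complexes}\label{secComp}

A \textbf{family} is a sequence $\bL=(L_1,\ldots,L_r)$, $r\geqslant1$, of
simplicial complexes on one set $V$. The \textbf{label} of
$\sigma\subseteq V$ is
$$
\varphi_{\bL}(\sigma)=\{j\in[r]\mid\sigma\notin L_j\}.
$$
Families correspond bijectively to monotone maps $2^V\to2^{[r]}$ which
send $\es$ to $\es$.

\begin{defin}
Let $\bL_1,\ldots,\bL_m$ be families of $r_1,\ldots,r_m$ complexes on
disjoint sets $V_1,\ldots,V_m$, and let $K$ be a complex on
$[r_1]\sqcup\ldots\sqcup[r_m]$. Their composition is
$$
K(\bL_1,\ldots,\bL_m)=\{\sigma_1\sqcup\ldots\sqcup\sigma_m\mid
\varphi_{\bL_1}(\sigma_1)\sqcup\ldots\sqcup\varphi_{\bL_m}(\sigma_m)\in K\}.
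$$
\end{defin}

\begin{ex}
If all $r_i=1$, this is the composition of \cite{Ay}. If
$\bL_i=(A_i,X_i)$ with $A_i\subseteq X_i$ and the second vertex of each
$[r_i]$ is a ghost vertex of $K$, it is the polyhedral join. In general
its Stanley--Reisner ideal is $\sum_{J\notin K}\bigcap_{j\in J}I_j$,
where the $I_j$ are the ideals of the substituted complexes.
\end{ex}

We consider two ways of restricting a family. The first specifies which
cells of its Venn diagram may be nonempty.

\begin{defin}
A \textbf{pattern} is a set $P$ of proper subsets of $[r]$ which contains
$\es$, ordered by inclusion. We write $0=\es$, $\infty=[r]$ and
$\hat P=P\cup\{\infty\}$. A family has pattern $P$ if all its labels lie
in $\hat P$.
\end{defin}

Every family has the pattern consisting of all proper subsets of $[r]$.
Every finite poset with a least element $0$ is isomorphic to a pattern, by
the map $p\mapsto\{q\mid0<q\leqslant p\}$.

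The second way specifies which vertex sets may meet. A complex on $V$ is
\emph{supported} on $V'\subseteq V$ if it is the join of a complex on $V'$
with $\Delta_{V\setminus V'}$. This means that the generators of its ideal
involve only the variables from $V'$.

\begin{defin}
Let $\Gamma$ be a simplicial complex on $[r]$ without ghost vertices. A
family has \textbf{overlaps in $\Gamma$} if each $L_j$ is supported on a
set $V^j\subseteq V$, and $J_v=\{j\mid v\in V^j\}$ belongs to $\Gamma$ for
all $v\in V$.
\end{defin}

\begin{defin}\label{defTest}
A \textbf{test} is a simplicial complex $T$ on $[r]\sqcup W$, where $W$ is
a finite set. Its value on a family $\bL$ is the complex
$$
T[\bL]=\{\sigma\sqcup\tau\subseteq V\sqcup W\mid
\varphi_{\bL}(\sigma)\sqcup\tau\in T\}.
$$
Two families agree on $T$ if the values of $T$ on them have the same Betti
table. A set of tests is \textbf{sufficient} for a class of families if
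any two families of the class which agree on these tests agree on all
tests.
\end{defin}

When $K$ and all the families but one are fixed, the composition is a
test applied to the remaining family. By changing the families one at a
time we see that the Betti table of $K(\bL_1,\ldots,\bL_m)$ is determined
by $K$ and the tables of sufficient sets of tests applied to the $\bL_i$.
For example, \eqref{eqAyz} shows that one test is sufficient when $r=1$.
The idea of measuring an invariant by all possible gluings is familiar
from the connection matrices of graph parameters \cite{FLS}.

\section{Labelled chain complexes}\label{secLab}

Let $Q$ be a finite poset. A \textbf{$Q$-complex} is a finite-dimensional
chain complex $E$ with a decomposition $E=\bigoplus_{p\in Q}E_p$ into
graded subspaces, such that the differential does not increase labels:
$dE_p\subseteq E_{\leqslant p}:=\bigoplus_{q\leqslant p}E_q$. Let
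$\Hom(E,E')$ be the complex of linear maps which do not increase labels,
and let $\D(Q)$ be the category with morphisms $H_0\Hom(E,E')$. It is the
homotopy category of bounded complexes of finitely generated projective
modules over the incidence algebra of $Q$, that is, the bounded derived
category of this algebra. In particular, it is triangulated and satisfies
the Krull--Schmidt theorem.

We write $\ko_p$ for the field placed in degree $0$ with label $p$. Then
$\Hom(\ko_p,E)=E_{\leqslant p}$. For a down-set $D\subseteq Q$ there is a
subcomplex $E_D=\bigoplus_{p\in D}E_p$. Call $E$ \emph{$D$-local} if
$E_{\leqslant q}$ is acyclic for every $q\notin D$.

\begin{lemma}\label{lemLocal}
If $E'$ is $D$-local, then the restriction
$\Hom(E,E')\to\Hom(E_D,E'_D)$ is a quasi-isomorphism. The functor
$E\mapsto E_D$ is an equivalence from the category of $D$-local objects to
$\D(D)$.
\end{lemma}

\begin{proof}
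The restriction is surjective. Its kernel has a filtration with the
acyclic quotients $E_q^*\otimes E'_{\leqslant q}$, $q\notin D$. To extend
a $D$-complex to a $D$-local one, go through the elements $q\notin D$ in
the order of a linear extension. At each step attach a cone over the
current $E_{\leqslant q}$ and give the new generators the label $q$.
\end{proof}

For a pattern $P$, the $P$-local $\hat P$-complexes are the acyclic ones.
The acyclic extension $\hat F$ of a $P$-complex $F$ is the cone of the
identity of $F$, in which the shifted copy has label $\infty$.

Let $\bL$ have pattern $P$ and let $A\subseteq V$. Denote by $E(\bL,A)$
the complex $C(\Delta_A)$ labelled by $\varphi_{\bL}$, and put
$$
F(\bL,A)=E(\bL,A)_P=C\bigl((L_1\cup\ldots\cup L_r)_A\bigr).
$$
We omit $A$ when $A=V$. By Lemma \ref{lemLocal}, in $\D(\hat P)$ we have
\begin{equation}\label{eqHat}
E(\bL,A)\cong\widehat{F(\bL,A)}\quad\text{for }A\neq\es,
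\qquad E(\bL,\es)=\ko_0 .
\end{equation}

If $x_p$ is the Euler characteristic of $F_p$, then the Euler
characteristic of $\Hom(F,F)$ is
$$
\chi_P(x)=\sum_{p\leqslant q}x_px_q .
$$
Thus $\chi_P$ is the Euler form on the Grothendieck group $\Zo^P$ of
$\D(P)$. The integer solutions of $\chi_P(x)=1$ are its \emph{roots}. Let
$\rho(P)\leqslant\infty$ be half the number of roots.

We call $P$ \textbf{positive} if $\chi_P$ is positive definite.
Equivalently, all eigenvalues of the comparability graph of $P$ exceed
$-2$. We call $P$ \textbf{almost positive} if $P=\{0\}$ or if
$P\setminus\{p\}$ is positive for some maximal element $p$. Positive
patterns are almost positive. A nonpositive pattern contains a nonpositive
almost positive one, namely any minimal nonpositive down-set.

We recall some standard facts on the bounded derived category
$D^b(\ko\Theta)$ of a quiver $\Theta$ whose underlying graph is a tree;
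see \cite{Gab}, \cite[Ch.~VIII]{ARS} and \cite[Ch.~I]{Hap}.

\begin{itemize}
\item[(Q1)] Every indecomposable object is a shift of a representation,
and $\Ext^i$ between representations vanishes for $i\geqslant2$.

\item[(Q2)] The Euler form is positive definite iff $\Theta$ is a Dynkin
quiver of type $A$, $D$ or $E$. In this case the indecomposable
representations correspond bijectively to the pairs $\pm x$ of roots. They
can be ordered so that the matrix of dimensions of morphism spaces is
unitriangular. Every indecomposable object is taken to a direct summand of
$\ko\Theta$ by an autoequivalence.

\item[(Q3)] If $\Theta$ is not Dynkin, the indecomposable preprojective
representations form an infinite sequence for which the same matrix is
unitriangular. Their classes are distinct roots.
\end{itemize}

The next lemma uses the one-point extension argument of Barot and Lenzing
\cite{BL}. For the relation between positive forms and Dynkin types see
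also \cite{AS}.

\begin{lemma}\label{lemExt}
Let $p\neq0$ be a maximal element of a pattern $P$, and let
$P'=P\setminus\{p\}$. Suppose $\D(P')\simeq D^b(\ko\Theta')$ for a Dynkin
quiver $\Theta'$. Then:
\begin{enumerate}
\item for every indecomposable $M\in\D(P')$ the homology of $M_{<p}$ is
nonzero in at most one degree;
\item $\D(P)\simeq D^b(\ko\Theta)$ for a tree quiver $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rule $\ko_q\mapsto(\ko_q)_{<p}$ is a module over the incidence algebra
of $P'$. It equals $\ko$ at the elements $q<p$, with identity structure
maps, and is zero elsewhere. Its support has a least element, so its
endomorphism ring is $\ko$. Take a finite resolution of it by sums of the
projective modules $\Hom(\ko_q,-)$. By the Yoneda lemma this resolution
has the form $\Hom(N,-)$ for a $P'$-complex $N$. Thus $N$ is
indecomposable in $\D(P')$, and for all $P'$-complexes $F$ there is a
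natural quasi-isomorphism
\begin{equation}\label{eqRep}
\Hom(N,F)\longrightarrow F_{<p}=\Hom(\ko_p,F).
\end{equation}
By (Q2) we may choose the equivalence so that $N$ is a summand of the
object $U$ corresponding to $\ko\Theta'$. Now (1) follows from (Q1) and
\eqref{eqRep}.

The object $U\oplus\ko_p$ generates $\D(P)$. We have $\Hom(U,\ko_p)=0$
because $p$ is maximal, and $\Hom(\ko_p,U)\simeq\Hom(N,U)$ by
\eqref{eqRep}. So $U\oplus\ko_p$ has no nonzero morphisms to its nonzero
shifts. Its endomorphism algebra is the path algebra of $\Theta'$ with one
leaf attached at the vertex of $N$. Rickard's theorem \cite{Ric} says that
such a generator gives a derived equivalence with its endomorphism
algebra. This proves (2).
\end{proof}

\begin{prop}\label{propTree}
If $P$ is almost positive, then $\D(P)\simeq D^b(\ko\Theta)$ for a tree
quiver $\Theta$, which is Dynkin iff $P$ is positive. A pattern $P$ is
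positive iff $\rho(P)<\infty$, and in this case $\D(P)$ has $\rho(P)$
indecomposable objects up to shift.
\end{prop}

\begin{proof}
Equivalences preserve the Euler form. So the first statement follows from
Lemma \ref{lemExt} and (Q2) by induction, starting from $P=\{0\}$ and
$\Theta=A_1$. For the second, apply (Q2) if $P$ is positive, and otherwise
apply (Q3) to a minimal nonpositive down-set.
\end{proof}

\section{Multigraded Betti numbers of overlapping compositions}

Let $M_\alpha$, $\alpha\in R(P)$, represent the indecomposable objects of
$\D(P)$ up to shift. Let $G(P)$ be the abelian group generated by the
isomorphism classes $[F]$, with the relations $[F\oplus F']=[F]+[F']$. Put
$s^{-1}[F]=[F[1]]$. Then $G(P)$ is a free $\Zo[s^{\pm1}]$-module with
basis $[M_\alpha]$. For a family $\bL$ with pattern $P$ define polynomials
$b^\alpha_{\bL}$ by
$$
b_{\bL}=\sum_{\es\neq A\subseteq V}s^{|A|}\,\ts^A\,[F(\bL,A)]
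=\sum_{\alpha\in R(P)}b^\alpha_{\bL}(s,\ts)\,[M_\alpha].
$$
Their coefficients are nonnegative, and only finitely many of them are
nonzero. To account for $A=\es$ we add an index $\circ$ and set
$b^\circ_{\bL}=1$, $\hat M_\circ=\ko_0$.

For a complex $K$ on $[r_1]\sqcup\ldots\sqcup[r_m]$ and chain complexes
$E_i$ labelled by subsets of $[r_i]$ put
$$
K\langle E_1,\ldots,E_m\rangle=
\bigoplus_{p_1\sqcup\ldots\sqcup p_m\in K}
(E_1)_{p_1}\otimes\ldots\otimes(E_m)_{p_m}.
$$

\begin{thm}\label{thmFormula}
For arbitrary families $\bL_i$ with patterns $P_i$ and an arbitrary $K$,
$$
\beta_{K(\bL_1,\ldots,\bL_m)}(s,\ts)=
\sum_{\alpha_i\in R(P_i)\cup\{\circ\}}
h\bigl(K\langle\hat M_{\alpha_1},\ldots,\hat M_{\alpha_m}\rangle\bigr)
\prod_{i=1}^m b^{\alpha_i}_{\bL_i}(s,\ts_i).
$$
If $P_i$ is positive, then $R(P_i)$ has $\rho(P_i)$ elements.
\end{thm}

\begin{proof}
Since $K$ is closed under subsets, $K\langle E_1,\ldots,E_m\rangle$ is a
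subcomplex of $\bigotimes E_i$. For the same reason, morphisms and
homotopies of the $E_i$ induce morphisms and homotopies of this
subcomplex. The construction commutes with direct sums and shifts in each
argument. For $A=A_1\sqcup\ldots\sqcup A_m$ the definitions give
$$
C\bigl(K(\bL_1,\ldots,\bL_m)_A\bigr)=
K\langle E(\bL_1,A_1),\ldots,E(\bL_m,A_m)\rangle .
$$
Apply \eqref{eqHat}, decompose each $F(\bL_i,A_i)$ with $A_i\neq\es$ into
shifts of the $M_\alpha$, and sum over $A$ as in \eqref{eqHoch}. The last
statement is Proposition \ref{propTree}.
\end{proof}

\begin{ex}
For $r=1$ the only indecomposable object is $M=\ko_0$. Its extension
$\hat M$ is the chain complex of a point, and its polynomial is
$\betar_L$. The coefficients in the theorem are the polynomials
$h(C(K_J))$, $J\subseteq[m]$. This is formula \eqref{eqAyz}.
\end{ex}

\begin{ex}\label{exTwo}
Let $L_1,L_2$ be any two complexes on $V$, so that $P=\{\es,\{1\},\{2\}\}$.
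Then $\D(P)$ is the derived category of the quiver
$\bullet\leftarrow\bullet\rightarrow\bullet$, and $F(\bL,A)$ decomposes
as the homology of the diagram
$(L_1)_A\supseteq(L_1\cap L_2)_A\subseteq(L_2)_A$ does. We name the six
indecomposable representations by their dimension vectors. Inserting
$\hat M_\alpha$ amounts to the following operation on the vertices $1,2$
of $K$:
$$
\begin{array}{c|c|l}
\alpha&\hat M_\alpha&\text{operation}\\ \hline
100&\ko_{\{1,2\}}\to\ko_{\{2\}}&\text{take the link of }2\\
001&\ko_{\{1,2\}}\to\ko_{\{1\}}&\text{take the link of }1\\
110&\ko_{\{1\}}\to\ko_\es&\text{delete }2\\
011&\ko_{\{2\}}\to\ko_\es&\text{delete }1\\
111&\ko_{\{1,2\}}\to\ko_\es&\text{treat the set }\{1,2\}\text{ as one vertex}\\
010&C(\Delta_{\{1,2\}})&\text{keep both}\\
\circ&\ko_\es&\text{delete both}
\end{array}
$$
The link of a nonsimplex contributes zero. Let $\betar_1,\betar_2,
\betar_\cap,\betar_\cup$ be the reduced polynomials of $L_1$, $L_2$,
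$L_1\cap L_2$, $L_1\cup L_2$. Attach to $L_j$ a cone over $L_1\cap L_2$
with apex $w$, and write the polynomial of the resulting complex as
$\beta_{L_j}+st_w\gamma_j$. Evaluating on the six representations gives
\begin{align*}
(1+s^{-1})\,b^{010}&=\betar_\cap+\betar_\cup-\betar_1-\betar_2,&
b^{111}&=\betar_\cap-b^{110}-b^{011}-b^{010},\\
(1+s^{-1})(b^{011}+b^{010})&=\gamma_1+\betar_\cap-\betar_1,&
b^{100}&=\betar_1-b^{111}-b^{110},\\
(1+s^{-1})(b^{110}+b^{010})&=\gamma_2+\betar_\cap-\betar_2,&
b^{001}&=\betar_2-b^{111}-b^{011}.
\end{align*}
So these six tests are sufficient. By Theorem \ref{thmMain} below, no five
tests are.
\end{ex}

\begin{ex}
A chain of $c$ nested complexes has
$2\chi_P=\sum x_i^2+(\sum x_i)^2$, so its type is $A_c$ and
$\rho(P)=c(c+1)/2$. For $c=2$ the three polynomials count the kernel,
image and cokernel of a map in homology, as in \cite{Zh1,BBCG}.

Add one arbitrary complex to the chain. Then $P$ is the grid
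$\{0,1\}\times\{0,\ldots,c\}$ without its top element. If we also add a
complex containing all the others, then $P$ is the whole grid. For
$c\leqslant3$ the matrices of $2\chi_P$ are positive definite, with
determinants $4,4,2$ and $4,3,1$ respectively. This gives the following
types and numbers $\rho(P)$ (cf.\ \cite{Lad}):
$$
\begin{array}{l|cccc}
&c=1&c=2&c=3&c\geqslant4\\ \hline
\text{grid without top}&A_3,\ 6&D_5,\ 20&E_7,\ 63&\infty\\
\text{whole grid}&D_4,\ 12&E_6,\ 36&E_8,\ 120&\infty
\end{array}
$$
For $c=4$ the form vanishes on the vector with lower row $(0,1,1,0,-1)$
and upper row $(1,0,-1,-1,0)$.
\end{ex}

\section{Families with prescribed invariants}\label{secReal}

To prove that Theorem \ref{thmFormula} cannot be shortened, we have to
show that its terms occur for actual simplicial complexes and vary
independently. Say that a family has \emph{no ghost vertices} if every
vertex has label $0$. Call $F\in\D(P)$ \textbf{realizable} if some shift
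of $F$ is isomorphic to $F(\bL)$ for a family $\bL$ with pattern $P$ and
no ghost vertices.

Modules are realized as homology in a single degree in multiparameter
persistence \cite{CZ}. We need to control the whole chain complex.

\begin{prop}\label{propReal}
If $P$ is almost positive, then every object of $\D(P)$ is realizable.
\end{prop}

\begin{proof}
1) By a \emph{$P$-space} we mean a simplicial complex $X$ with a monotone
map $X\to P$ which sends $\es$ to $0$. If the nonsimplices are labelled by
$\infty$, we get a family $\bL$ with $F(\bL)=C(X)$.

Ghost vertices can be removed by doubling. Define $\bL'$ on $V\times[2]$
by
$$
\varphi_{\bL'}(\sigma)=\varphi_{\bL}(\{v\mid(v,1),(v,2)\in\sigma\}).
$$
It has no ghost vertices. Give an edge the label $1$ and its proper faces
the label $0$. In $\D(\{0<1\})$ its chain complex is isomorphic to
$(\ko_1\to\ko_0)[1]$. Taking the tensor product over $v\in V$ and
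relabelling by $\varphi_{\bL}$ gives $E(\bL')\cong E(\bL)[|V|]$. So $C(X)$
is realizable for every $P$-space $X$.

The suspension of a $P$-space, in which a simplex keeps its label when a
pole is added, has chain complex isomorphic to $C(X)[1]$. A wedge of
$P$-spaces at vertices with label $0$ gives the direct sum.

2) We show by induction that every $F\in\D(P)$ has a shift isomorphic to
some $C(X)$. For $P=\{0\}$ take a wedge of spheres. Otherwise let $p$ be a
maximal element such that $P'=P\setminus\{p\}$ is positive. Replacing the
quotient complex $F_p$ by its homology, we write $F$ as the cone of a
morphism
$$
\bigoplus\nolimits_a\ko_p[d_a]\longrightarrow F_{P'} .
$$
This morphism is given by classes $c_a\in H_{d_a}(F_{<p})$. Multiplying
the $c_a$ by nonzero scalars does not change the isomorphism class of the
cone.

Replace $F$ by a sufficiently high shift. Then all $d_a\geqslant3$, and by
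induction the indecomposable summands of $F_{P'}$ have the form $C(X_i)$,
where the $P'$-spaces $X_i$ are triple suspensions. Let $X$ be their wedge
at poles.

3) Each subcomplex $(X_i)_{<p}$ is simply connected. By Proposition
\ref{propTree} and Lemma \ref{lemExt}(1), its reduced homology over $\ko$
lies in a single degree. Below this degree its reduced integral homology
is therefore finite, of order invertible in $\ko$. By the Hurewicz theorem
modulo the class of such groups \cite{Ser}, its reduced homology over
$\ko$ is spanned by spherical classes. The same then holds for $X_{<p}$.
Spherical classes form a subgroup and $\ko$ is a prime field. Hence a
nonzero multiple of $c_a$ is represented by a simplicial map from a
triangulated sphere $S^{d_a-1}$ to $X_{<p}$.

Attach simplicial mapping cones of these maps to $X$, and give all new
simplices the label $p$. We get a $P$-space $X'$. The quotient
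$C(X')/C(X)$ is homotopy equivalent to $\bigoplus_a\ko_p[d_a+1]$, and the
connecting morphism is given by the chosen multiples of the $c_a$. So
$C(X')\cong F$.
\end{proof}

The proposition controls only the term $A=V$ of $b_{\bL}$, whereas a Betti
table involves all full subcomplexes. The next lemma cancels the other
terms. From now on we set $t_v=t$ unless stated otherwise. Put
$\Lambda=\Qo(s,t)$ and $G_\Lambda(P)=G(P)\otimes_{\Zo[s^{\pm1}]}\Lambda$.

\begin{lemma}\label{lemLin}
Let $x\in G_\Lambda(P)$ be a linear combination of classes of realizable
objects. Then there are families $\bL,\bL'$ with pattern $P$ on the same
number of vertices, such that $b_{\bL}-b_{\bL'}=cx$ for some nonzero
$c\in\Lambda$.
\end{lemma}

\begin{proof}
All families in this proof have pattern $P$ and no ghost vertices. Put
$z=1+st$ and $e=[\ko_0]$. For a family on $n$ vertices let
$$
\nu(\bL)=z^{-n}\bigl(b_{\bL}+s^{-1}(z^n-1)e\bigr).
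$$

For families on disjoint sets of $n$ and $n'$ vertices let
$\bL\sqcup\bL'=(L_j\cup L'_j)_j$. The complex
$F(\bL\sqcup\bL',A\sqcup A')$ is isomorphic to the cone of the map
$\ko_0\to F(\bL,A)\oplus F(\bL',A')$ given by the empty simplices. If $A$
and $A'$ are nonempty, this map is null-homotopic, because the empty
simplex is the boundary of a vertex with label $0$. Therefore
$$
b_{\bL\sqcup\bL'}=z^{n'}b_{\bL}+z^nb_{\bL'}+s^{-1}(z^n-1)(z^{n'}-1)e,
$$
which means that $\nu(\bL\sqcup\bL')=\nu(\bL)+\nu(\bL')$. It follows that
the elements
$$
\nu(\bL)-\nu(\bL')=z^{-n}(b_{\bL}-b_{\bL'}),
$$
taken over all $n$ and all pairs of families on $n$ vertices, form a
subgroup $\mathcal A$ of $G_\Lambda(P)$.

For a complex $Y$ without ghost vertices let $\bL*Y=(L_j*Y)_j$. Since
$F(\bL*Y,A\sqcup B)=F(\bL,A)\otimes C(Y_B)$, we have
\begin{equation}\label{eqJoin}
e+b_{\bL*Y}=\beta_Y\cdot(e+b_{\bL}).
\end{equation}
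Taking for $Y$ one point and two points shows that $\mathcal A$ is closed
under multiplication by $z^{-1}$ and $z^{-2}(1+st^2)$. These two elements
generate the field $\Lambda$. Hence every element of the $\Lambda$-span of
$\mathcal A$ is taken into $\mathcal A$ by a nonzero scalar.

It remains to show that this span contains every $[F(\bL)]$. Compare
\eqref{eqJoin} for two points and for an edge. The difference is
$st^2(e+b_{\bL})$, so the span contains
$e+b_{\bL}=\sum_{A\subseteq V}(st)^{|A|}[F(\bL,A)]$. The same is true for
the restriction of $\bL$ to any subset of $V$. By inclusion--exclusion the
span contains $[F(\bL)]$.
\end{proof}

\section{The number of tests}

Let $T$ be a test on $[r]\sqcup W$. Label each simplex of $\Delta_W$ by
itself, and define a linear functional $\lambda_T$ on $G_\Lambda(P)$ by
$$
\lambda_T[F]=\sum_{B\subseteq W}(st)^{|B|}\,
h\bigl(T\langle\hat F,C(\Delta_B)\rangle\bigr).
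$$
As in the proof of Theorem \ref{thmFormula},
\begin{equation}\label{eqTest}
\beta_{T[\bL]}(s,t)=\beta_{T_W}(s,t)+\lambda_T(b_{\bL}).
\end{equation}
We say that $T$ \textbf{measures} $M\in\D(P)$ if there is an integer $d$
such that, for all $F$, the coefficient of $t^{|W|}$ in $\lambda_T[F]$ is
$s^dh(\Hom(M,F))$.

\begin{lemma}\label{lemMeasure}
Every realizable object is measured by some test.
\end{lemma}

\begin{proof}
For a family $\bN$ on $W$ put
$$
T_{\bN}=\{p\sqcup\tau\subseteq[r]\sqcup W\mid
p\subseteq\varphi_{\bN}(W\setminus\tau)\}.
$$
This is a simplicial complex, since $\varphi_{\bN}$ is monotone. Taking
complements, with the usual signs, identifies $C(\Delta_W)$ with
$C(\Delta_W)^*[|W|]$. For any $E$ labelled by subsets of $[r]$ this gives
\begin{equation}\label{eqDual}
T_{\bN}\langle E,C(\Delta_W)\rangle\cong\Hom(E(\bN),E)[|W|].
\end{equation}
For $E=\hat F$ the right side is quasi-isomorphic to
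$\Hom(F(\bN),F)[|W|]$ by Lemma \ref{lemLocal}. So $T_{\bN}$ measures all
shifts of $F(\bN)$.
\end{proof}

Call objects $M_1,\ldots,M_n\in\D(P)$ \emph{independent} if they are
realizable and the matrix $\bigl(h(\Hom(M_a,M_b))\bigr)$ is nonsingular.

\begin{lemma}\label{lemIndep}
If $P$ is positive, then the $\rho(P)$ objects $M_\alpha$ are independent.
Otherwise $\D(P)$ contains $n$ independent objects for every $n$.
\end{lemma}

\begin{proof}
In the second case replace $P$ by a minimal nonpositive down-set. In both
cases all objects are then realizable by Proposition \ref{propReal}, and
$\D(P)\simeq D^b(\ko\Theta)$ by Proposition \ref{propTree}. Shifts do not
affect independence, so we may take the representations in (Q2) or the
first $n$ representations in (Q3). By (Q1) the entries of the matrix are
$\dim\Ext^0(M_a,M_b)+s\dim\Ext^1(M_a,M_b)$. At $s=0$ the matrix is
unitriangular.
\end{proof}

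\begin{lemma}\label{lemLower}
Let $M_1,\ldots,M_n$ be independent and let $T_a$ measure $M_a$. Then the
matrix $\bigl(\lambda_{T_a}[M_b]\bigr)$ is nonsingular. For any set of
fewer than $n$ tests there are two families with pattern $P$, on the same
number of vertices, which agree on these tests and do not agree on some
$T_a$.
\end{lemma}

\begin{proof}
Let $T_a$ be a complex on $[r]\sqcup W_a$. The $a$-th row of the matrix
has degree at most $|W_a|$ in $t$. So the coefficient of $t^{\sum|W_a|}$
in its determinant is a power of $s$ times
$\det\bigl(h(\Hom(M_a,M_b))\bigr)\neq0$.

In particular, the $[M_b]$ span a space of dimension $n$. The functionals
of the given tests vanish on some nonzero $x$ in this space, and
$\lambda_{T_a}(x)\neq0$ for some $a$. Now apply Lemma \ref{lemLin} to $x$
and use \eqref{eqTest}.
\end{proof}

\begin{thm}\label{thmMain}
Over any field and for any pattern $P$, the least size of a sufficient set
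of tests for the families with pattern $P$ is
$$
\rho(P)=\tfrac12\,\#\Bigl\{x\in\Zo^P\Bigm|
\sum_{p\leqslant q}x_px_q=1\Bigr\}.
$$
It is finite iff $P$ is positive. In that case it is the number of
positive roots of a root system of type $A$, $D$ or $E$ and rank $|P|$,
and the $\rho(P)$ tests can be chosen so that the multigraded Betti
numbers of their values on $\bL$ determine all the polynomials
$b^\alpha_{\bL}(s,\ts)$ of Theorem \ref{thmFormula}.
\end{thm}

\begin{proof}
The lower bound follows from Lemmas \ref{lemMeasure}, \ref{lemIndep} and
\ref{lemLower}. The statements about $\rho(P)$ follow from Proposition
\ref{propTree}.

Let $P$ be positive, and choose a test $T_\alpha$ on $[r]\sqcup W_\alpha$
measuring $M_\alpha$ for each $\alpha\in R(P)$. By Lemma \ref{lemLower}
the $\lambda_{T_\alpha}$ form a basis of the dual space of $G_\Lambda(P)$.
By \eqref{eqTest} these tests are sufficient.

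Finally, keep the variables $t_v$ distinct. The coefficient of
$\prod_{w\in W_\alpha}t_w$ in
$\beta_{T_\alpha[\bL]}-\beta_{(T_\alpha)_{W_\alpha}}$ equals, up to a
fixed power of $s$,
$$
\sum_{\alpha'\in R(P)}h(\Hom(M_\alpha,M_{\alpha'}))\,
b^{\alpha'}_{\bL}(s,\ts).
$$
By Lemma \ref{lemIndep} this linear system determines the
$b^{\alpha'}_{\bL}(s,\ts)$.
\end{proof}

\section{Prescribed overlaps of vertex sets}\label{secOver}

We now put no condition on the complexes except on their supports.
Different connected components of $\Gamma$ give families on disjoint sets,
which enter the composition as separate arguments. So it is enough to
consider connected $\Gamma$.

\begin{thm}\label{thmOver}
Let $\Gamma$ be connected. Over any field, the families with overlaps in
$\Gamma$ admit a finite sufficient set of tests iff $\Gamma$ is a graph
with at most three vertices.
\end{thm}

\begin{proof}
1) \emph{Sufficiency.} The case $r\leqslant2$ is covered by \eqref{eqAyz}
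and Example \ref{exTwo}. Let $r=3$ and $|J_v|\leqslant2$ for all $v$. Take
for $P$ the set of all proper subsets of $[3]$, and let $E=E(\bL,A)$ with
$A\neq\es$. The complex $E_{\leqslant q}$ is the chain complex of
$\bigcap_{j\notin q}(L_j)_A$. If $J_v\subseteq q$ for some $v\in A$, this
is a cone with apex $v$, so $E_{\leqslant q}$ is acyclic.

Suppose this happens for two of the two-element sets $q$. Then, after
renumbering, $E$ is $D$-local for $D=\{\es,\{1\},\{2\},\{3\},\{1,3\}\}$.
This poset is positive, because
$$
\chi_D=\Bigl(x_1+\frac{x_0+x_{13}}2\Bigr)^2+
\Bigl(x_3+\frac{x_0+x_{13}}2\Bigr)^2+
\Bigl(x_2+\frac{x_0}2\Bigr)^2+\frac{x_0^2}4+\frac{x_{13}^2}2 .
$$
Otherwise all the sets $J_v$, $v\in A$, equal one two-element set $J$.
Then the labels of $E$ lie in $2^J$. This poset is isomorphic to a
subposet of $D$, so it is positive too.

By Lemma \ref{lemLocal} and Proposition \ref{propTree}, only finitely many
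indecomposable objects, up to shift, occur in all the complexes
$E(\bL,A)$. So all the $b_{\bL}$ lie in one finite-dimensional subspace of
$G_\Lambda(P)$. The restrictions of the functionals $\lambda_T$ to this
subspace are spanned by finitely many of them. By \eqref{eqTest} the
corresponding tests are sufficient.

2) \emph{Reduction of necessity.} Any other connected $\Gamma$ contains a
two-dimensional simplex, a star with three edges, or a path with three
edges. The complexes at its remaining vertices can be taken to be full
simplices, with empty supports. So it is enough to treat these three
cases.

The two-dimensional simplex allows three arbitrary complexes. Their
pattern is not positive: $\chi_P$ vanishes on the vector equal to $0$ at
$\es$, to $1$ at one-element sets and to $-1$ at two-element sets. Theorem
\ref{thmMain} applies.

For the star and the path we will give a nonpositive pattern
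$P\subset2^{[r']}$, a finite set $U$ and a monotone map
$\psi\colon2^{[r']}\times2^U\to2^{[4]}$ with $\psi(\es,\es)=\es$. A family
$\bL$ on $V$ with pattern $P$ then gives a family $\Psi\bL$ on
$V\sqcup U$, in which $\sigma\sqcup I$ has label
$\psi(\varphi_{\bL}(\sigma),I)$. Similarly, a $\hat P$-complex $E$ gives
the complex $\Psi E=E\otimes C(\Delta_U)$ labelled by $\psi$, and
$E(\Psi\bL)=\Psi E(\bL)$. We will check two properties:
\begin{itemize}
\item[(a)] $\Psi\bL$ has overlaps in $\Gamma$;
\item[(b)] the map $\Hom(\ko_p,\ko_{p'})\to\Hom(\Psi\ko_p,\Psi\ko_{p'})$
is a quasi-isomorphism for all $p,p'\in\hat P$.
\end{itemize}

These properties imply necessity. A test $T$ for four complexes gives the
test $T^\psi=\{p\sqcup I\sqcup\tau\mid\psi(p,I)\sqcup\tau\in T\}$, and
$T^\psi[\bL]=T[\Psi\bL]$. Every $\hat P$-complex has a finite filtration
whose quotients are shifts of the $\ko_p$. So by (b) the functor $\Psi$
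induces quasi-isomorphisms on all $\Hom$ complexes. By \eqref{eqDual} and
Lemma \ref{lemLocal} the test $(T_{\Psi\bN})^\psi$ therefore measures
$F(\bN)$. Thus every realizable object is measured by a test of the form
$T^\psi$. Given finitely many tests for four complexes, Lemmas
\ref{lemIndep} and \ref{lemLower} now provide $\bL,\bL'$ such that
$\Psi\bL$ and $\Psi\bL'$ agree on these tests and do not agree on another
one. By (a) the given set is not sufficient.

3) \emph{The star.} Let $P$ consist of all proper subsets of $[3]$, and
let $U=[3]$. Put $\psi(p,I)=I$ if $I\cap p=\es$, and
$\psi(p,I)=I\cup\{4\}$ otherwise. For $j\leqslant3$ the $j$-th complex of
$\Psi\bL$ is supported on the single vertex $j\in U$. This gives (a).

Consider a generator $I$ of $\Psi\ko_p$. The complex
$(\Psi\ko_{p'})_{\leqslant\psi(p,I)}$ is $C(\Delta_I)$ if
$I\cap p\neq\es$, and is $C(\Delta_{I\setminus p'})$ otherwise. It is
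acyclic unless $I\subseteq p'\setminus p$, and then it is spanned by the
empty simplex. So restriction of maps to the subcomplex spanned by these
$I$ is a quasi-isomorphism
$$
\Hom(\Psi\ko_p,\Psi\ko_{p'})\longrightarrow C(\Delta_{p'\setminus p})^* .
$$
The target is acyclic if $p'\not\subseteq p$. If $p'\subseteq p$, it is
one-dimensional and is spanned by the image of the canonical map
$\ko_p\to\ko_{p'}$. This gives (b).

4) \emph{The path.} First consider the chain of labels
$p_0=\es$, $p_1=\{1\}$, $p_2=\{1,2\}$, one new vertex $u$, and a map
$\psi_0$ with values in the subsets of $\{a,c\}$. Let $a\in\psi_0(p,I)$
iff $u\in I$. Let $c\in\psi_0(p,I)$ iff either $2\in p$, or $1\in p$ and
$u\in I$. The corresponding functor sends $\ko_{p_0},\ko_{p_1},\ko_{p_2}$
to
$$
E_0=(\ko_{\{a\}}\to\ko_\es),\qquad
E_1=(\ko_{\{a,c\}}\to\ko_\es),\qquad
E_2=(\ko_{\{a,c\}}\to\ko_{\{c\}}).
$$
Each of these has the generators $u$ and $\es$. For $j\leqslant i$ the
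complex $\Hom(E_i,E_j)$ has the basis $\es\mapsto\es$, $u\mapsto u$,
$u\mapsto\es$, and its homology is one-dimensional, spanned by the
canonical map. For $(i,j)=(0,1)$ and $(1,2)$ exactly one of the first two
basis elements is missing, so the complex is acyclic. For $(i,j)=(0,2)$ it
is zero. Thus (b) holds for $\psi_0$.

Now take the product of two copies of this construction. Then $r'=4$,
$U=\{u_1,u_2\}$, and $\hat P$ is the grid $\{0,1,2\}^2$. Property (b)
holds because the $\Hom$ complexes are tensor products of those just
computed. The complexes of $\Psi\bL$ with indices $a_1,c_1,c_2,a_2$ are
supported on
$$
\{u_1\},\qquad V\cup\{u_1\},\qquad V\cup\{u_2\},\qquad\{u_2\},
$$
which gives (a). Finally, $P$ is not positive: $\chi_P$ vanishes on the
vector equal to $1$ at $(1,0),(0,1)$, to $-1$ at $(2,1),(1,2)$, and to $0$
elsewhere.
\end{proof}

\begin{rem}
For the two connected graphs on three vertices the proof gives finiteness
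only. We have not determined the least number of tests in these two cases.
\end{rem}

\section{Integer coefficients}\label{secInt}

The formulas of \cite{Zh1,BBCG} hold over $\Zo$ under freeness
assumptions. We show that without such assumptions no finite list of Tor
groups is enough, even for a nested pair of complexes. Define
\emph{sufficiency over $\Zo$} as in Definition \ref{defTest}, replacing
the Betti table of a complex $K$ on $V$ by the isomorphism type of the
bigraded abelian group $\Tor_{\Zo[V]}(\Zo[K],\Zo)$.

\begin{thm}
The families with pattern $P$ admit a finite sufficient set of tests over
$\Zo$ iff $P=\{0\}$.
\end{thm}

\begin{proof}
Take $\ko=\Zo$ and use labelled complexes of finitely generated free
abelian groups. Replace $h(C)$ by the class of $C$ in $G(\{0\})$. This
class records exactly the isomorphism type of $H_*(C)$, and $G(\{0\})$ is
the free $\Zo[s^{\pm1}]$-module on the indecomposable cyclic groups.
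Hochster's formula holds over $\Zo$. Lemmas \ref{lemLocal}, \ref{lemLin}
and \ref{lemMeasure}, formula \eqref{eqTest}, and step 1 in the proof of
Proposition \ref{propReal} remain valid with the same proofs.

If $P=\{0\}$, then $L_1=\ldots=L_r$, and the Tor groups of this complex
determine $b_{\bL}$. So one test is sufficient by \eqref{eqTest}.

Otherwise we may pass to a smaller pattern and assume $P=\{0<p\}$. Let
finitely many tests be given. For each given test $T$ on $[r]\sqcup W$ and
each $B\subseteq W$ put $Y_q=\{\tau\subseteq B\mid q\sqcup\tau\in T\}$.
We get a filtered complex
$C(Y_\infty)\subseteq C(Y_p)\subseteq C(Y_0)$, some terms of which may be
zero, and
$$
T\langle\hat F,C(\Delta_B)\rangle=
\bigoplus\nolimits_{q\in\hat P}\hat F_q\otimes C(Y_q).
$$
Over $\Qo$ a filtered complex is a direct sum of filtered complexes
spanned by one cycle or by a pair $y,dy$ \cite{Bar}. This decomposition
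involves finitely many denominators. So there is a prime $\ell$ such that
it exists over $\Zo_{(\ell)}$ for all the given $T$ and all $B$.

Suppose the homology groups of $F_0$ and $F$ are finite $\ell$-groups.
Then so are those of $T\langle\hat F,C(\Delta_B)\rangle$. After
localization at $\ell$, this complex splits into shifts of the complexes
$\hat F_{\leqslant q}$ and of the cones of inclusions between them. The
list of summands does not depend on $F$. Since $\hat F$ is acyclic,
$\lambda_T[F]$ is determined by the three graded groups $H_*(F_0)$,
$H_*(F)$ and $H_*(F/F_0)$.

Consider $H=\Zo/\ell\oplus\Zo/\ell^2\oplus\Zo/\ell^3$ and its subgroups
$$
S=0\oplus\Zo/\ell^2\oplus\ell^2\Zo/\ell^3,\qquad
S'=\Zo/\ell\oplus0\oplus\ell\Zo/\ell^3 .
$$
The four groups $S$, $S'$, $H/S$, $H/S'$ are isomorphic to
$\Zo/\ell\oplus\Zo/\ell^2$. Realize the two inclusions by maps of Moore
spaces with homology in dimension $2$. Their simplicial mapping cylinders
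are $P$-spaces, with label $0$ on the source and label $p$ elsewhere. The
chain complexes $F,F'$ of these spaces satisfy
$\lambda_T[F]=\lambda_T[F']$ for all the given tests.

Let $N$ be the cone of $\ell\colon\ko_p\to\ko_0$. It is realized by a
circle with label $0$, to which a disc is attached by a map of degree
$\ell$. Up to shift, $\Hom(N,F)$ is the cone of $\ell$ times the inclusion
$F_0\to F$. So the lowest nonzero homology groups of $\Hom(N,F)$ and
$\Hom(N,F')$ are
$$
H/\ell S\cong\Zo/\ell\oplus\Zo/\ell\oplus\Zo/\ell^3,\qquad
H/\ell S'\cong\Zo/\ell\oplus\Zo/\ell^2\oplus\Zo/\ell^2 .
$$
They are not isomorphic, so a test measuring $N$ separates $[F]$ from
$[F']$. Lemma \ref{lemLin}, applied to $x=[F]-[F']$, gives two families
which agree on all the given tests and do not agree on this one.
\end{proof}

\end{document}
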